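\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\p}{\mathfrak p}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\rd}{{\rm rd}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Chebotarev moments without positivity]{Moments in the Chebotarev density theorem:\\ lower bounds without positivity}
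\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De la Bret\`eche, Fiorilli and Jouve proved, under GRH and Artin's conjecture, that the even moments of a smoothed error term in the Chebotarev density theorem are at least Gaussian, provided that the class function and two weights have non-negative Fourier transforms. We prove a lower bound of Gaussian growth which needs none of these positivity conditions. It applies to the unsmoothed error term, and it is unconditional when the class function has real Fourier coefficients. The variance in our bound is governed by the Artin conductor of the class function. For a fixed Galois group it has the conjectured order unless this conductor degenerates, and we show that such an exception is necessary. Under the original hypotheses, we also obtain the optimal dependence on the order of the moment.
\end{abstract}

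\maketitle

\section{Introduction}

Let $L/K$ be a Galois extension of number fields with group $G$, and let $t\colon G\to\C$ be a class function, with Fourier coefficients $\widehat t(\chi)=|G|^{-1}\sum_g t(g)\overline{\chi(g)}$ for $\chi\in\Irr(G)$. Put
$$\Lambda_t(n):=\sum_{\mathcal N\p^k=n}t(\varphi_\p^k)\log\mathcal N\p,\qquad \psi(x;L/K,t):=\sum_{n\le x}\Lambda_t(n),$$
where $\varphi_\p$ is the Frobenius at $\p$; at a ramified prime, $t(\varphi_\p^k)$ is the mean of $t$ over the corresponding coset of the inertia group. By Chebotarev's theorem, $\psi(x;L/K,t)=(\widehat t(\chi_0)+o(1))x$, where $\chi_0$ is the trivial character. Effective upper bounds for the remainder go back to Lagarias and Odlyzko~\cite{LO}, and their dependence on $t$ was studied by Bella\"iche~\cite{Be}.

Our subject is lower bounds. Assume the Generalized Riemann Hypothesis (GRH), Artin's holomorphy conjecture (AC) and the linear independence over $\Q$ of the multiset of positive ordinates of the zeros involved (LI). In many families, the limiting distribution of the normalized remainder is then close to a Gaussian; see Hooley~\cite{Ho} and Fiorilli and Jouve~\cite{FJ}. De la Bret\`eche and Fiorilli~\cite{BF1,BF2} discovered that, for lower bounds on moments, LI can be replaced by positivity in the explicit formula. With Jouve~\cite{BFJ} they brought this idea to the Chebotarev density theorem, and we first recall their result.

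For a weight $\eta$, write $\cL_\eta(s):=\int_\R\eta(v)\e^{sv}\dd v$, $\widehat\eta(\xi):=\cL_\eta(-2\pi i\xi)$ and
$$E_\eta(u;t):=\sum_{n\ge1}\frac{\Lambda_t(n)}{n^{1/2}}\eta(\log n-u)-\widehat t(\chi_0)\e^{u/2}\cL_\eta(\tfrac12).$$
Let $\mathcal S_\delta$ be the set of non-zero, real, even, differentiable $\eta$ with $\eta(v),\eta'(v)\ll\e^{-(1/2+\delta)|v|}$ and $0\le\widehat\eta(\xi)\ll(1+|\xi|)^{-1}(\log(2+|\xi|))^{-2-\delta}$, where $\delta>0$. Let $\mathcal U$ be the set of non-zero, even, continuous, integrable $\Phi$ with $\Phi,\widehat\Phi\ge0$. For real $t$, the moments in question are
$$\widetilde M_{2m}(U):=\frac1{U\int_0^\infty\Phi}\int_0^\infty\Phi\Big(\frac uU\Big)\big(E_\eta(u;t)-z_0\big)^{2m}\dd u,$$
where $z_0:=-\widehat\eta(0)\sum_\chi\widehat t(\chi)\ord_{s=1/2}L(s,\chi)$.\footnote{This constant appears with the opposite sign in~\cite{BFJ}. We prove~\eqref{eq:sharp} for any centring in $[z_0,-z_0]$.} With $\gamma_\chi$ running over the non-zero ordinates of the non-trivial zeros of the Artin $L$-function $L(s,\chi)$, counted with multiplicity, set
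$$\nu:=\sum_\chi\sum_{\gamma_\chi}|\widehat t(\chi)|^2\,\widehat\eta\Big(\frac{\gamma_\chi}{2\pi}\Big)^2,\qquad w_4:=\frac1{\nu^2}\sum_\chi\sum_{\gamma_\chi}|\widehat t(\chi)|^4\,\widehat\eta\Big(\frac{\gamma_\chi}{2\pi}\Big)^2.$$
We denote by $n_K$, $d_K$ and $\rd_K$ the degree, the absolute discriminant and the root discriminant of $K$, and we put $\mu_{2m}:=1\cdot3\cdots(2m-1)$. Suppose that $L\ne\Q$, that GRH and AC hold, that $\eta\in\mathcal S_\delta$, $\Phi\in\mathcal U$, and that $t$ is real with $\widehat t\ge0$ and $\nu>0$. Then \cite[Theorem~1.1]{BFJ} asserts that
\begin{equation}\label{eq:BFJ}
\widetilde M_{2m}(U)\ge\mu_{2m}\nu^m\big(1+O_\eta(m^2m!\,w_4)\big)+O_\Phi\Big(\frac{(\kappa_\eta R)^{2m}}U\Big),
\end{equation}
where $R:=n_K\log(\rd_L)\sum_\chi\chi(1)|\widehat t(\chi)|$. The theorem is stated there for a tower $L/K/F$. Since $E_\eta$ does not change when $t$ is induced to $\Gal(L/F)$, that version is~\eqref{eq:BFJ} applied to the induced function, and our results transfer to towers in the same way.

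Proofs of GRH and AC have been announced in recent preprints; see Liu~\cite{Liu} and the account given there of work of Alp\"oge, Chen and OpenAI. We do not use them. They would make~\eqref{eq:BFJ} unconditional, but they leave the three positivity conditions in place, and these are restrictive. The indicator function of a non-empty union of conjugacy classes has $\widehat t\ge0$ only if that union is a subgroup. The conditions on $\widehat\eta$ and $\widehat\Phi$ exclude both $\psi(x;L/K,t)$ and the plain average over an interval. Our main purpose is to remove all three conditions.

Let $\eta_0(v):=\e^{v/2}\mathbf 1_{v\le0}$, so that
$$E_{\eta_0}(u;t)=\e^{-u/2}\big(\psi(\e^u;L/K,t)-\widehat t(\chi_0)\e^u\big).$$
Let $\mathcal W$ consist of $\eta_0$ and of all real even measurable $\eta$, not almost everywhere zero, such that $\eta(v)\ll\e^{-(1/2+\delta)|v|}$ for some $\delta>0$. For $\eta\in\mathcal W$ and an arbitrary centring $z\in\C$, we study
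$$I_{2m}(U;t,z):=\frac1U\int_0^U|E_\eta(u;t)-z|^{2m}\dd u.$$
A lower bound for this quantity implies one for $\widetilde M_{2m}$, because each $\Phi\in\mathcal U$ is bounded below by a positive constant near $0$. Writing $A(\chi)=d_K^{\chi(1)}\mathcal N\mathfrak f(\chi)$, where $\mathfrak f(\chi)$ is the Artin conductor, we define
$$\A(t):=\sum_{\chi\in\Irr(G)}\widehat t(\chi)\log A(\chi),\qquad H:=n_K\max_{g\in G}|t(g)|,\qquad t^\vee(g):=t(g^{-1}).$$
We also need a measure $N$ of the number of zeros, and a bound $\beta$ for their coefficients. One may always take
\begin{equation}\label{eq:Na}
N:=\log d_L+n_L,\qquad\beta:=\frac1{|G|}\sum_{g\in G}|t(g)|.
\end{equation}
If AC holds for the characters in the support of $\widehat t$, one may instead take
\begin{equation}\label{eq:Nb}
N:=\sum_{\widehat t(\chi)\ne0}\big(\log A(\chi)+n_K\chi(1)\big),\qquad\beta:=\max_\chi|\widehat t(\chi)|.
\end{equation}

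\begin{theorem}\label{thm:main}
For each $\eta\in\mathcal W$ there are constants $c,\kappa>0$, depending only on $\eta$, with the following property. Let $L/K$ be any Galois extension of number fields, let $t\ne0$ be any class function on its Galois group, and put $P:=\max(|\A(t)|-\kappa H,0)$. For all integers $1\le m\le N$, all $U\ge1$ and all $z\in\C$,
\begin{equation}\label{eq:two}
I_{2m}(U;t,z)+I_{2m}(U;t^\vee,z)\ge\Big(\frac{cmP^2}N\Big)^m-\frac{(|\A(t)|+H)^{2m}}U.
\end{equation}
If $\zeta_L$ satisfies GRH and $P>0$, then also
\begin{equation}\label{eq:one}
I_{2m}(U;t,z)\ge\frac1{\log(\e+\beta N/P)}\Big(\frac{cmP^2}N\Big)^m-\frac{(\beta N)^{2m}}U.
\end{equation}
\end{theorem}

If $z$ and the $\widehat t(\chi)$ are real, of any signs, then $t^\vee=\overline t$ and the two moments in~\eqref{eq:two} are equal. With the choice~\eqref{eq:Na}, we thus bound a single moment without any unproved hypothesis. Since $\mu_{2m}\le m^m$, the main term in~\eqref{eq:two} is at least the moment of a Gaussian of variance $cP^2/N$. With the choice~\eqref{eq:Nb} one has $\nu\ll_\eta\beta^2N$, so this variance is $\gg\nu$ whenever $P\gg\beta N$. In this way, the condition that all terms of the sum $\A(t)$ be non-negative is replaced by the condition that they do not almost entirely cancel. For $K=\Q$, the ratio $\A(t)/\log\rd_L$ is simply $t(1)$ minus an average of $t$ over non-trivial inertia elements (Lemma~\ref{lem:cond}).

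For the unsmoothed error term, the infinite places and the small primes can play the role of the conductor. We write $\sigma_v\in G$ for a complex conjugation at a real place $v$ of $K$.

\begin{theorem}\label{thm:classical}
Let $\eta=\eta_0$ and fix an integer $k\ge2$. Then Theorem~\ref{thm:main} holds with
$$P:=|\A(t)|+n_K|t(1)|+\Big|\sum_{v\ \mathrm{real}}t(\sigma_v)\Big|+|\Lambda_t(k)|,$$
and with $c>0$ depending only on $k$.
\end{theorem}

\begin{corollary}\label{cor:ideal}
There are absolute constants $c,C>0$ such that, for every number field $L\ne\Q$, every integer $1\le m\le\log d_L$ and every $U\ge(Cm^{-1}\log d_L)^m$,
$$\frac1U\int_0^U\Big(\frac{\psi_L(\e^u)-\e^u}{\e^{u/2}}\Big)^{2m}\dd u\ge(cm\log d_L)^m,$$
where $\psi_L(x):=\psi(x;L/L,1)$.
\end{corollary}

In particular $|\psi_L(x)-x|\gg(mx\log d_L)^{1/2}$ for some $1\le x\le\e^U$, unconditionally. Oscillations of size $(x\log d_L)^{1/2}$ were obtained under GRH in \cite[Corollary~1.11]{BFJ}.

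Our last theorem returns to the hypotheses of~\eqref{eq:BFJ}, where the exact Gaussian constant is available, and settles the dependence on $m$. Put
$$\varpi:=\frac1{\nu^2}\sum_\chi\sum_{\gamma_\chi}|\widehat t(\chi)|^4\,\widehat\eta\Big(\frac{\gamma_\chi}{2\pi}\Big)^4\le\|\widehat\eta\|_\infty^2\,w_4.$$

\begin{theorem}\label{thm:sharp}
Under the hypotheses of~\eqref{eq:BFJ}, for every $m\ge1$,
\begin{equation}\label{eq:sharp}
\widetilde M_{2m}(U)\ge2^{-m(m-1)\varpi}\mu_{2m}\nu^m+O_\Phi\Big(\frac{(\kappa_\eta R)^{2m}}U\Big).
\end{equation}
If LI also holds, then
$$\lim_{U\to\infty}\widetilde M_{2m}(U)\le\Big(1-\frac{\min(1,m(m-1)\varpi)}{10}\Big)\mu_{2m}\nu^m.$$
\end{theorem}

The main term of~\eqref{eq:BFJ} is asymptotically Gaussian only for $m\ll\log(1/w_4)/\log\log(1/w_4)$. That of~\eqref{eq:sharp} is so for $m=o(\varpi^{-1/2})$, and under LI no larger range is possible. For primes in short intervals, an error term quadratic in $m$ already appears in \cite[Theorem~1.2]{BF1}.

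\begin{remark}\label{rem:open}
One would ideally have~\eqref{eq:BFJ}, with the same variance $\nu$, for every real class function. Over a general base field this is false, as all moments can vanish when $\A(t)=0$ (Proposition~\ref{prop:kummer}). Over $\Q$ it is predicted by LI in the limit $U\to\infty$, and we do not prove it. Theorem~\ref{thm:main} loses at least a constant factor in the variance, and it does not reach the expected order when $\A(t)$ is small. For the difference of two quadratic characters with conductors of similar size, one would have to show that the two $L$-functions have many unshared zeros of bounded height.
\end{remark}

The proof of Theorem~\ref{thm:main} does not discard terms in a sum over zeros. The explicit formula expresses $E_\eta(u;t)$ through an exponential series with about $N$ frequencies per unit height, and this series has a peak of height about $|\A(t)|$ at $u=0$. The $m$-th power of a sum of $N$ exponentials has only about $N^m/m!$ terms. An exponential sum with few terms cannot have an isolated peak, whatever its coefficients and its complex frequencies.

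The last principle is an inequality of Borwein and Erd\'elyi~\cite{BE}. We derive it by comparing a rank with a trace; combining such a comparison with powers is the idea behind the bounds of Welch~\cite{Wel} and Alon~\cite{Al}. Alp\"oge and Furman~\cite{AF} recently applied a rank--trace inequality to Weil's explicit formula, in order to count simple zeros on the critical line. Zeros off the line are handled here by a Gaussian kernel, as is customary in applications of Tur\'an's method.

In \S\ref{sec:ex} we state consequences for particular families, and the examples which limit possible improvements. Their proofs are in \S\ref{sec:exproofs}. The arithmetic input is collected in \S\ref{sec:zeros}, and \S\ref{sec:exp} contains the key inequality for exponential series. The results stated above are proved in \S\ref{sec:proofs}.

\section{Some families of extensions and class functions}\label{sec:ex}

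\subsection{Extensions with a prescribed group}
When $G$ is fixed, positive definiteness of $t$ can be weakened to a maximum at the identity, and often much further.

\begin{proposition}\label{prop:fixed}
Fix $\eta\in\mathcal W$, a finite group $G\ne1$ and a real class function $t$ on $G$. Let $L/\Q$ be a $G$-extension, and suppose that one of the following holds.
\begin{enumerate}
\item We have $t(1)>t(g)$ for all $g\ne1$, and either $t=t^\vee$ or $\zeta_L$ satisfies GRH.
\item The group $G$ is $S_n$, the field $L$ is the Galois closure of a field of degree $n$ with squarefree discriminant, and $t(1)\ne t(\tau)$, where $\tau$ is a transposition.
\end{enumerate}
There are $c,C>0$, depending only on $\eta$, $G$ and $t$, such that if $d_L\ge C$, then
$$I_{2m}(U;t,z)\ge(cm\log d_L)^m$$
for all $z\in\C$, $1\le m\le\log d_L$ and $U\ge(Cm^{-1}\log d_L)^m$.
\end{proposition}

This is the conjectured size, up to the value of $c$. Indeed, for $\eta\in\mathcal S_\delta$ and under GRH, AC and LI, the limit of $I_{2m}(U;t,z_0)$ is at most $\mu_{2m}\nu^m$, and $\nu\ll\log d_L$; see the end of \S\ref{sec:proofs}.

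\subsection{Cyclotomic extensions}
Let $q\ge5$ be prime, $L=\Q(\zeta_q)$, $K=\Q$ and $D\subset(\Z/q\Z)^\times$. Apart from the powers of $q$, the function $\psi(x;L/\Q,\mathbf 1_D)$ is $\sum_{a\in D}\psi(x;q,a)$.

\begin{proposition}\label{prop:cyclo}
Let $\eta=\eta_0$, $D=D^{-1}$, $z\in\C$ and $1\le m\le q\log q$. The following hold unconditionally, with absolute constants $c,C>0$.
\begin{enumerate}
\item If $1\in D$, $|D|\le(q-1)/2$ and $U\ge(Cm^{-1}q\log q)^m$, then
$$I_{2m}(U;\mathbf 1_D,z)\ge\Big(\frac{cm\log q}q\Big)^m.$$
\item If $D$ contains $-1$ or $2$, and $U\ge(Cm^{-1}q(\log q)^3)^m$, then
$$I_{2m}(U;\mathbf 1_D,z)\ge\Big(\frac{cm}{q\log q}\Big)^m.$$
\end{enumerate}
\end{proposition}

For bounded $|D|$ the expected variance has order $(\log q)/q$. Part (1) attains it. Part (2), which covers the single class $-1$, misses it by a factor $(\log q)^2$. The class $1$ was treated in~\cite{BF2}, under GRH and with smooth weights, for $m\le\log q/(2\log\log q)$.

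\subsection{Kummer extensions}
In the next family the error term is exactly proportional to $\A(t)$. Thus the presence of $\A(t)$ in Theorem~\ref{thm:main} is not an artefact of the proof.

\begin{proposition}\label{prop:kummer}
Fix a prime $p\ge5$. Let $K=\Q(\zeta_p)$ and $L=K(a^{1/p})$, where $a\ne p$ is prime, and let $\chi\in\Irr(G)$ be non-trivial. For every $t$ with $\widehat t(\chi_0)=0$,
$$E_\eta(u;t)=\frac{\A(t)}{\log A(\chi)}E_\eta(u;\chi).$$
For $t=\chi+\overline\chi-\chi^2-\overline\chi^2$, the moments $\widetilde M_{2m}(U)$ all vanish. However, under GRH and for fixed $\eta\in\mathcal S_\delta$, we have $\nu\to\infty$ and $w_4\to0$ as $a\to\infty$. Hence~\eqref{eq:BFJ} fails without the condition $\widehat t\ge0$.
\end{proposition}

\subsection{Quadratic extensions}
Proposition~\ref{prop:fixed} with $m=1$ and H\"older's inequality give $I_{2m}\gg_m(\log d_L)^m$ for every $m$, as soon as $U\ge C\log d_L$. This range is optimal.

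\begin{proposition}\label{prop:quad}
Fix $\eta\in\mathcal W$ and $m\ge1$. There is $c>0$ such that, for $X$ large and $1\le U\le c\log X$, some quadratic field $L$ with $X/2\le d_L\le X$ satisfies $I_{2m}(U;\chi,0)\ll_{\eta,m}U^m$, where $\chi$ is the non-trivial character of $\Gal(L/\Q)$.
\end{proposition}

\section{Conductors and zeros of Artin $L$-functions}\label{sec:zeros}

From now on $(N,\beta)$ is given by~\eqref{eq:Na} or, when this is allowed, by~\eqref{eq:Nb}.

\begin{lemma}\label{lem:cond}
We have $\beta\le H$ and $|\A(t)|+H\le\beta N$. If $K=\Q\ne L$, then there is a probability measure $\pi_L$ on $G$, carried by the non-trivial elements of the inertia groups, such that for all $t$,
\begin{equation}\label{eq:cond}
\A(t)=\Big(t(1)-\int t\dd\pi_L\Big)\log\rd_L.
\end{equation}
\end{lemma}

\begin{proof}
In both cases $\beta\le\max|t|\le H$. In case~\eqref{eq:Na}, we have $|\widehat t(\chi)|\le\beta\chi(1)$ and $\sum_\chi\chi(1)\log A(\chi)=\log d_L$, so $|\A(t)|\le\beta\log d_L$; also $H\le n_K|G|\beta=\beta n_L$. In case~\eqref{eq:Nb}, use $\max|t|\le\sum_\chi|\widehat t(\chi)|\chi(1)$.

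Now let $K=\Q$, and let $G_{p,j}$ be the ramification groups at a prime above $p$. The definition of the Artin conductor and linearity give
$$\A(t)=\sum_p\frac{\log p}{|G_{p,0}|}\sum_{j\ge0}\ \sum_{1\ne g\in G_{p,j}}\big(t(1)-t(g)\big).$$
The total weight on the right is $\A(\mathbf 1_{\{1\}})=|G|^{-1}\log d_L$, which proves~\eqref{eq:cond}.
\end{proof}

For $0<\re\rho<1$, put $c_\rho(t):=\sum_\chi\widehat t(\chi)\ord_{s=\rho}L(s,\chi)$, where poles have negative order.

\begin{lemma}\label{lem:list}
There is a family $(\rho_\alpha)$ of non-trivial zeros of $\zeta_L$, with repetitions allowed, and there are numbers $|c_\alpha|\le\beta$, such that $c_\rho(t)=\sum_{\rho_\alpha=\rho}c_\alpha$ for all $\rho$ and
$$\#\{\alpha:|\im\rho_\alpha-T|\le1\}\ll N\log(|T|+2)\qquad(T\in\R).$$
The implied constant is absolute.
\end{lemma}

\begin{proof}
We use Heilbronn's virtual character $\vartheta_\rho:=\sum_\chi(\ord_{s=\rho}L(s,\chi))\chi$. By Frobenius reciprocity, the multiplicities in its restriction to a cyclic subgroup are orders at $\rho$ of Hecke $L$-functions, so they are non-negative. Hence $|\vartheta_\rho(g)|\le\vartheta_\rho(1)=\ord_{s=\rho}\zeta_L(s)$ for all $g$. In particular, every zero or pole of $L(s,\chi)$ in the open critical strip is a zero of $\zeta_L$.

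In case~\eqref{eq:Na} it follows that $|c_\rho(t)|=|\langle t,\vartheta_\rho\rangle|\le\beta\ord_{s=\rho}\zeta_L(s)$. We list the zeros of $\zeta_L$ with multiplicity, and share $c_\rho(t)$ equally among the copies of $\rho$. In case~\eqref{eq:Nb} we list the zeros of each $L(s,\chi)$ with $\widehat t(\chi)\ne0$, with coefficient $\widehat t(\chi)$. The count follows from the standard bound $O(\log Q+n\log(|T|+2))$ for the number of zeros with $|\im\rho-T|\le1$ of an $L$-function of conductor $Q$ and degree $n$ which is holomorphic away from $s=1$; see \cite[Lemma~5.4]{LO} and \cite[Proposition~5.7]{IK}.
\end{proof}

By a \emph{test function} we mean a smooth $F\colon\R\to\R$ such that, for some $\delta>0$, $F$ and each of its derivatives is $O(\e^{-(1/2+\delta)|v|})$. Then $\cL_F(s)$ decays faster than any power of $|s|$ in the strip $|\re s|\le\frac12$, and we may define
$$W_t(F):=\sum_\rho c_\rho(t)\cL_F(\rho-\tfrac12)=\sum_\alpha c_\alpha\cL_F(\rho_\alpha-\tfrac12).$$
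For $a\in\{0,1\}$ put $n_a(t):=\frac12\big(n_Kt(1)+(-1)^a\sum_{v\text{ real}}t(\sigma_v)\big)$, so that $|n_a(t)|\le H$, and
$$\mathcal G_a(F):=\Big(\frac{\Gamma'}\Gamma\Big(\frac14+\frac a2\Big)-\log\pi\Big)F(0)+\int_0^\infty\frac{\e^{-(1/2+a)v}}{1-\e^{-2v}}\big(2F(0)-F(v)-F(-v)\big)\dd v.$$
The explicit formula states that
\begin{equation}\label{eq:weil}
\begin{split}
W_t(F)={}&\A(t)F(0)+\widehat t(\chi_0)\big(\cL_F(\tfrac12)+\cL_F(-\tfrac12)\big)+\sum_{a=0}^1n_a(t)\mathcal G_a(F)\\
&-\sum_{n\ge2}\frac{\Lambda_t(n)F(\log n)+\Lambda_{t^\vee}(n)F(-\log n)}{n^{1/2}}.
\end{split}
\end{equation}
For a character of degree one, this is Weil's formula for a Hecke $L$-function~\cite{Wei}. Every term is linear in $t$ and invariant under induction, so the general case follows from Brauer's theorem. In particular~\eqref{eq:weil} does not require AC.

\begin{lemma}\label{lem:translate}
Let $\phi$ be an even test function and let $f(u):=W_t(\phi(\cdot-u))$. Then
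\begin{equation}\label{eq:translate}
f(u)=\A(t)\phi(u)-E_\phi(u;t)-E_\phi(-u;t^\vee)+\Delta(u),
\end{equation}
where, for $u\in\R$ and $0\le r\le2$,
$$\Delta^{(r)}(u)\ll_\phi H\e^{-|u|/2},\qquad E_\phi^{(r)}(u;t),\ E_\phi^{(r)}(u;t^\vee)\ll_\phi H\e^{u/2}.$$
\end{lemma}

\begin{proof}
This is~\eqref{eq:weil} with $\Delta(u)=\sum_an_a(t)\mathcal G_a(\phi(\cdot-u))$. In the integral defining $\mathcal G_a$, the range $v\le1$ contributes $O(\e^{-|u|/2})$ by the mean value theorem. The remaining terms of $\mathcal G_a$ are
$$\ll\e^{-|u|/2}+\int_1^\infty\e^{-v/2}\e^{-(1/2+\delta)|v-|u||}\dd v\ll\e^{-|u|/2}.$$
Next, $|\Lambda_t(n)|\le H\Lambda(n)$, and Chebyshev's bound gives $\sum_n\Lambda(n)n^{-1/2}\e^{-(1/2+\delta)|\log n-u|}\ll\e^{u/2}$ for every real $u$. The same estimates apply to $t^\vee$, and with $\phi'$ or $\phi''$ in place of $\phi$.
\end{proof}

\section{Peaks of exponential series}\label{sec:exp}

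All implied constants in this section are absolute. We begin with finite sums. For $m=1$, the first inequality below is that of Borwein and Erd\'elyi; see \cite[Lemma~12.5]{Er}. The second is a truncated form of \cite[Lemma~12.4]{Er}, and its proof uses a regularized kernel like that of~\cite{AKM}.

\begin{lemma}\label{lem:finite}
Let $g(u)=\sum_{j=1}^nb_j\e^{\lambda_ju}$ with $b_j,\lambda_j\in\C$. Let $U>0$, let $m\ge1$ be an integer, and put $M:=\binom{n+m-1}m\le(\e(n+m)/m)^m$. Then
\begin{equation}\label{eq:centre}
|g(0)|^{2m}\le\frac MU\int_{-U}^U|g(u)|^{2m}\dd u.
\end{equation}
If the $\lambda_j$ are purely imaginary, then for every $y>0$,
\begin{equation}\label{eq:edge}
|g(0)|^{2m}\le(1+y)M\Big(\frac1U\int_0^U|g(u)|^{2m}\dd u+\e^{-y}m!\Big(\sum_j|b_j|^2\Big)^m\Big).
\end{equation}
\end{lemma}

\begin{proof}
By the multinomial theorem, $g^m$ is a sum of $M$ exponentials, not necessarily distinct. Multinomial coefficients are at most $m!$, so the squared moduli of the coefficients of $g^m$ add up to at most $m!(\sum|b_j|^2)^m$. We may therefore assume that $m=1$ and $M=n$.

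The operator $T$ on $L^2[0,U]$ with kernel $g(u-v)$ is a sum of $n$ operators of rank at most one, and its trace is $Ug(0)$. If $\Pi$ is the orthogonal projection onto its image, then
$$U^2|g(0)|^2=|\tr(\Pi T)|^2\le\|\Pi\|_{\rm HS}^2\|T\|_{\rm HS}^2\le n\int_{-U}^U(U-|u|)|g(u)|^2\dd u.$$
This proves~\eqref{eq:centre}.

For~\eqref{eq:edge}, let $x(u)$ be the column vector $(\e^{-\lambda_ju})_j$. Then $g(u)=x(u)^*b$ and $(xx^*)'=xx^*D-Dxx^*$, where $D={\rm diag}(\lambda_j)$. Put
$$w(u):=\frac{\e^{-yu/U}}U,\qquad Q:=\e^{-y}{\rm Id}+\int_0^Uw\,xx^*\dd u,\qquad\cK(u):=x(u)^*Q^{-1}x(u).$$
We have $\int_0^Uw\cK'=\tr\big(Q^{-1}(QD-DQ)\big)=0$. Integration by parts turns this into
$$\cK(0)=\e^{-y}\cK(U)+y\int_0^Uw\cK.$$
Since $Q\ge\e^{-y}{\rm Id}$, we have $\cK(U)\le\e^yn$. Moreover $\int_0^Uw\cK=\tr({\rm Id}-\e^{-y}Q^{-1})\le n$. Thus $\cK(0)\le(1+y)n$. Finally, the Cauchy--Schwarz inequality gives $|g(0)|^2\le\cK(0)\,b^*Qb$, and $b^*Qb=\e^{-y}\sum|b_j|^2+\int_0^Uw|g|^2$.
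\end{proof}

The series in the explicit formula is infinite, and without GRH its terms may grow exponentially, so we cannot simply truncate it. We cut it into frequency bands instead.

\begin{proposition}\label{prop:series}
Let $N\ge1$ and $\beta>0$. Let $f(u)=\sum_\alpha a_\alpha\e^{s_\alpha u}$, where $\gamma_\alpha:=\im s_\alpha$ and
$$|\re s_\alpha|\le\tfrac12,\qquad|a_\alpha|\le\frac\beta{(1+|\gamma_\alpha|)^4},\qquad\#\{\alpha:|\gamma_\alpha-T|\le1\}\le N\log(|T|+2)\quad(T\in\R).$$
Let $1\le m\le N$ be an integer, let $U\ge1$, and write $S(J):=\sum_{r=0}^2\|f^{(r)}\|_{L^{2m}(J)}$. Then
\begin{equation}\label{eq:series2}
|f(0)|\ll\sqrt{\frac Nm}\,\frac{S([-U,U])}{U^{1/2m}}+\beta N^{3/2}\e^{-U/2}.
\end{equation}
If the $s_\alpha$ are purely imaginary, then for every $\ell\ge1$,
\begin{equation}\label{eq:series1}
|f(0)|\ll\ell^{1/2m}\sqrt{\frac Nm}\,\frac{S([0,U])+\beta N}{U^{1/2m}}+\beta N\e^{-\ell/2}.
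\end{equation}
\end{proposition}

\begin{proof}
The hypotheses give $\sum_\alpha|a_\alpha|(1+\gamma_\alpha^2)\ll\beta N$. Hence $f$ is of class $C^2$, and $f^{(r)}(u)\ll\beta N\e^{|u|/2}$ for $r\le2$. Fix a smooth $\theta\ge0$ supported in $[-1,1]$ with $\sum_{j\in\Z}\theta(\xi-j)=1$. Let $h_0(v):=\frac1{2\pi}\int\theta(\xi)\e^{i\xi v}\dd\xi$, which is a Schwartz function.

To prove~\eqref{eq:series2}, put $V:=U/16$ and $h(v):=h_0(v)\e^{-v^2/(4V)}$. For $j\in\Z$ define
$$f_j(u):=\int_\R f(u-v)h(v)\e^{ijv}\dd v=\sum_\alpha a_\alpha\Theta_j(s_\alpha)\e^{s_\alpha u},$$
where, on evaluating a Gaussian integral,
$$\Theta_j(s)=\sqrt{\frac V\pi}\int_\R\theta(\xi-j)\e^{V(s-i\xi)^2}\dd\xi.$$
For $|\re s|\le\frac12$ we have $\sum_j|\Theta_j(s)|\le\e^{V/4}$ and $\sum_j\Theta_j(s)=1$. Therefore $f(0)=\sum_jf_j(0)$.

Let $g_j$ be the part of $f_j$ with $|\gamma_\alpha-j|<5$. It has $O(N\log(|j|+2))$ terms. If $d:=|\gamma_\alpha-j|\ge5$ and $|u|\le U/2$, then
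$$|\Theta_j(s_\alpha)\e^{s_\alpha u}|\le\sqrt V\exp\Big(\frac U{64}+\frac U4-\frac{U(d-1)^2}{16}\Big)\ll\frac{\e^{-U/2}}{d^2}.$$
Since $1+j^2\ll(1+\gamma_\alpha^2)d^2$, it follows that
\begin{equation}\label{eq:far}
f_j(u)-g_j(u)\ll\frac{\beta N\e^{-U/2}}{1+j^2}\qquad(|u|\le U/2).
\end{equation}

On the other hand, two integrations by parts in the definition of $f_j$ give
\begin{equation}\label{eq:parts}
(1+j^2)|f_j(u)|\ll\sum_{r=0}^2\int_\R|f^{(r)}(u-v)|\frac{\e^{-4v^2/U}}{1+v^2}\dd v.
\end{equation}
For $|u|\le U/2<|v|$ the integrand is $\ll\beta N\e^{|v|}\e^{-2|v|}$, so this range of $v$ contributes $O(\beta N\e^{-U/2})$. We apply Minkowski's inequality to the range $|v|\le U/2$ and use~\eqref{eq:far}, obtaining
$$\|g_j\|_{L^{2m}[-U/2,U/2]}\ll\frac{S([-U,U])+U^{1/2m}\beta N\e^{-U/2}}{1+j^2}.$$
Now apply~\eqref{eq:centre} to $g_j$ on $[-U/2,U/2]$. As $m\le N$, this and~\eqref{eq:far} yield
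$$|f_j(0)|\ll\frac{\sqrt{\log(|j|+2)}}{1+j^2}\sqrt{\frac Nm}\Big(\frac{S([-U,U])}{U^{1/2m}}+\beta N\e^{-U/2}\Big).$$
Summation over $j$ proves~\eqref{eq:series2}.

To prove~\eqref{eq:series1}, define $f_j$ with $h_0$ in place of $h$. Then $f_j(u)=\sum_\alpha a_\alpha\theta(\gamma_\alpha-j)\e^{i\gamma_\alpha u}$ has $O(N\log(|j|+2))$ terms, each with coefficient $O(\beta(1+|j|)^{-4})$, and again $f(0)=\sum_jf_j(0)$. The bound~\eqref{eq:parts} holds without the Gaussian factor, and now $f^{(r)}\ll\beta N$ on $\R$. For $0\le u\le U$, the values of $v$ with $u-v\notin[0,U]$ contribute $\ll\beta N\big((1+u)^{-1}+(1+U-u)^{-1}\big)$. Consequently
$$\|f_j\|_{L^{2m}[0,U]}\ll\frac{S([0,U])+\beta N}{1+j^2}.$$
We apply~\eqref{eq:edge} with $y=2m\ell$. Since $(1+y)^{1/2m}\ll\ell^{1/2m}$ and $m!^{1/2m}\le\sqrt m$, we find
$$|f_j(0)|\ll\ell^{1/2m}\,\frac{\log(|j|+2)}{1+j^2}\Big(\sqrt{\frac Nm}\,\frac{S([0,U])+\beta N}{U^{1/2m}}+\beta N\e^{-\ell}\Big).$$
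It remains to sum over $j$ and to note that $\ell^{1/2}\e^{-\ell}\le\e^{-\ell/2}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:classical} and~\ref{thm:sharp}: peaks and collisions}\label{sec:proofs}

Let $\eta\in\mathcal W$. A \emph{probe} for $\eta$ is a function $F=\phi(\cdot-u_0)$, where $u_0\ge0$ and $\phi$ is an even test function of the form $\eta*\omega$, with $\omega\in C_c^\infty(\R)$ and $\int\omega=0$. The first two theorems will follow from the next lemma by a choice of probes.

\begin{lemma}\label{lem:probe}
Let $F$ be a probe for $\eta$, and let $P$ be any number with $0<P\le|W_t(F)|$. For $1\le m\le N$, $U\ge1$ and $z\in\C$, the bound~\eqref{eq:two} holds, and so does~\eqref{eq:one} if $\zeta_L$ satisfies GRH. The constant $c$ depends only on $\eta$, $\omega$ and $u_0$.
\end{lemma}

\begin{proof}
Implied constants may depend on $\eta$, $\omega$ and $u_0$. Choose $b\ge\max(1,u_0)$ such that $\omega$ is supported in $[-b,b]$. Write
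$$B:=|\A(t)|+H,\qquad I:=I_{2m}(U;t,z),\qquad I^\vee:=I_{2m}(U;t^\vee,z).$$
Let $f$ be as in Lemma~\ref{lem:translate}, so that $P\le|f(u_0)|\ll B$. With $s_\alpha=\rho_\alpha-\frac12$ we have
$$f(u_0+u)=\sum_\alpha c_\alpha\cL_F(s_\alpha)\e^{s_\alpha u}.$$
By Lemma~\ref{lem:list}, this series satisfies the hypotheses of Proposition~\ref{prop:series} once $N$ and $\beta$ are multiplied by suitable constants.

Since $\phi=\eta*\omega$ and $\int\omega=0$, we have
$$E_\phi^{(r)}(u;t)=(-1)^r\int_{-b}^b\big(E_\eta(u+v;t)-z\big)\omega^{(r)}(v)\dd v\qquad(0\le r\le2),$$
and likewise for $t^\vee$. Suppose that $U\ge4b$. We use this identity for $b\le u\le U-b$, and the bound $E^{(r)}_\phi\ll H$ for $0\le u\le b$. For $u\ge0$, the terms of~\eqref{eq:translate} other than $E_\phi(u;t)$ are $O(B\e^{-u/2})$, as are their first two derivatives. For $u\le0$, the terms other than $E_\phi(-u;t^\vee)$ are similarly $O(B\e^{-|u|/2})$. By Minkowski's inequality,
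\begin{equation}\label{eq:norms}
\|f^{(r)}\|_{L^{2m}[0,U-b]}\ll(UI)^{1/2m}+B,\qquad\|f^{(r)}\|_{L^{2m}[b-U,0]}\ll(UI^\vee)^{1/2m}+B.
\end{equation}
Apply~\eqref{eq:series2} to $f(u_0+\cdot)$, with $U/2$ in place of $U$. As $u_0+U/2\le U-b$, we get
$$P\ll\sqrt{\frac Nm}\Big((I+I^\vee)^{1/2m}+\frac B{U^{1/2m}}\Big)+\beta N^{3/2}\e^{-U/4}.$$
If also $U\ge N$, the last term is $\ll BU^{-1/2}$, because $\beta\le H$. Hence
\begin{equation}\label{eq:almost}
P\ll\sqrt{\frac Nm}\Big((I+I^\vee)^{1/2m}+\frac B{U^{1/2m}}\Big).
\end{equation}
This remains true for $1\le U\le\max(4b,N)$, since $P\ll B$ and, in that range, $U^{1/m}\ll N^{1/m}=m^{1/m}(N/m)^{1/m}\ll N/m$. Raising~\eqref{eq:almost} to the power $2m$ gives~\eqref{eq:two}.

Under GRH we use~\eqref{eq:series1} and the first bound in~\eqref{eq:norms}. Recalling that $B\le\beta N$, we obtain
$$P\ll\ell^{1/2m}\sqrt{\frac Nm}\Big(I^{1/2m}+\frac{\beta N}{U^{1/2m}}\Big)+\beta N\e^{-\ell/2}$$
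for $U\ge4b$, and trivially for $1\le U\le4b$. Take $\ell=C\log(\e+\beta N/P)$, with $C$ so large that the last term can be absorbed in the left-hand side. Raising to the power $2m$ gives~\eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that there is a probe with $u_0=0$ and $\phi(0)=1$. If $\eta=\eta_0$, then every even $\phi\in C_c^\infty(\R)$ of integral zero is admissible, because $\phi=\eta_0*(\frac12\phi-\phi')$. Otherwise $\eta$ is even and is not almost everywhere constant, so there is $\omega\in C_c^\infty(\R)$ with $\int\omega=0$ and $\int\eta\omega=1$. We replace $\omega$ by its even part and take $\phi=\eta*\omega$.

For this probe, Lemma~\ref{lem:translate} gives $W_t(\phi)=\A(t)+O_\eta(H)$. Thus $P\le|W_t(\phi)|$ if $\kappa$ is large enough. If $P>0$ we apply Lemma~\ref{lem:probe}, and if $P=0$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
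Consider the probes $F$ for $\eta_0$ which are supported in the union of $(-\log2,\log2)$ and $(\log(k-\frac12),\log(k+\frac12))$. For these, \eqref{eq:weil} takes the form $W_t(F)=\lambda_F(x)$, where
$$x=\big(\A(t),\,n_0(t),\,n_1(t),\,\widehat t(\chi_0),\,\Lambda_t(k)\big)$$
and $\lambda_F$ is a linear form on $\C^5$ depending only on $F$ and $k$. We show that these forms have no common zero other than $0$.

Let $x\in\C^5$ be a common zero. If $F$ is supported in $(0,\log2)$, then $\lambda_F(x)=\int F\Psi$, where
$$\Psi(v):=x_4(\e^{v/2}+\e^{-v/2})-\frac{x_2\e^{-v/2}+x_3\e^{-3v/2}}{1-\e^{-2v}}.$$
Taking for $\phi$ the second derivatives of an even approximate identity, we see that $\Psi''=0$ on $(0,\log2)$. By analyticity, $\Psi$ is affine on $(0,\infty)$. Its behaviour as $v\to\infty$ forces $x_4=0$, and then $\Psi=0$, so that $x_2=x_3=0$. Narrow probes with $\phi(0)=1$, centred at $0$ and at $\log k$, now give $x_1=x_5=0$.

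We can therefore fix five probes, depending only on $k$, whose forms are linearly independent. After multiplying them by a large constant, we have $P\le|W_t(F)|$ for at least one of the five, whatever $L/K$ and $t$. Lemma~\ref{lem:probe} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ideal}]
Apply Theorem~\ref{thm:classical} with $K=L$, $t=1$, $k=2$ and the choice~\eqref{eq:Na}. Then $P\ge|\A(t)|+H=N$, so $2I_{2m}(U;1,0)\ge(cmN)^m-N^{2m}/U$. By Minkowski's discriminant bound, $\log d_L\le N\ll\log d_L$.
\end{proof}

For Theorem~\ref{thm:sharp} we do use positivity, as in~\cite{BF1,BFJ}. The gain comes from giving each zero its own label, so that multiple zeros need no separate treatment.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\alpha$ run over the pairs $(\chi,\gamma_\chi)$ with $\widehat t(\chi)\ne0$ and $\gamma_\chi>0$, repeated according to multiplicity. Write $\gamma_\alpha$ for the ordinate, and put
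$$a_\alpha:=\widehat t(\chi)\widehat\eta\Big(\frac{\gamma_\alpha}{2\pi}\Big)\ge0,\qquad g(u):=\sum_\alpha a_\alpha(\e^{i\gamma_\alpha u}+\e^{-i\gamma_\alpha u}).$$
The zeros of $L(s,\overline\chi)$ are the conjugates of those of $L(s,\chi)$, and $\widehat t(\overline\chi)=\widehat t(\chi)$. Hence the numbers $p_\alpha:=2a_\alpha^2/\nu$ satisfy $\sum p_\alpha=1$ and $\sum p_\alpha^2=2\varpi$. By \cite[Lemma~4.1 and proof of Lemma~5.2]{BFJ}, we have $|z_0|+g(0)\ll_\eta R$ and
$$E_\eta(u;t)=z_0-g(u)+O_\eta(R\e^{-u/2})\qquad(u\ge0).$$
Let $z\in[z_0,-z_0]$. As $g$ is even and $\Phi$ is bounded, the moment centred at $z$ equals
$$\frac1{U\widehat\Phi(0)}\int_\R\Phi\Big(\frac uU\Big)\big(g(u)+z-z_0\big)^{2m}\dd u+O_\Phi\Big(\frac{(\kappa_\eta R)^{2m}}U\Big).$$
On expanding the power, every term has a non-negative integral. We keep the terms which do not involve $z-z_0$ and in which each label $\alpha$ occurs equally often with the two signs. Their total is
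\begin{equation}\label{eq:diag}
\sum_{\sum k_\alpha=m}(2m)!\prod_\alpha\frac{a_\alpha^{2k_\alpha}}{k_\alpha!^2}=\mu_{2m}\nu^m\,\mathbb E\Big[\prod_\alpha\frac1{k_\alpha!}\Big].
\end{equation}
On the right, $k_\alpha$ is the number of occurrences of $\alpha$ among $m$ independent draws from the law $(p_\alpha)$.

Let $Y:=\sum_\alpha\binom{k_\alpha}2$ be the number of pairs of equal draws. Its mean is $y:=m(m-1)\varpi$. Since $k!\le2^{k(k-1)/2}$, Jensen's inequality shows that the expectation in~\eqref{eq:diag} is at least $\mathbb E[2^{-Y}]\ge2^{-y}$. This proves~\eqref{eq:sharp}.

Now assume LI and take $z=z_0$. Every discarded term has a non-zero frequency. By the Riemann--Lebesgue lemma and dominated convergence, $\widetilde M_{2m}(U)$ tends to~\eqref{eq:diag}. Two pairs of draws are identical, share one draw, or are disjoint. Using $\sum p_\alpha^3\le(\sum p_\alpha^2)^{3/2}$, we get
$$\mathbb E[Y^2]\le y+m(m-1)(m-2)\sum_\alpha p_\alpha^3+y^2\le y+(2y)^{3/2}+y^2\le5\max(y,y^2).$$
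By the Cauchy--Schwarz inequality, $Y\ge1$ with probability at least $\min(1,y)/5$. On this event $\prod_\alpha k_\alpha!\ge2$, and the second assertion follows.
\end{proof}

Under GRH, AC and LI, the same evaluation of the limit applies to $I_{2m}(U;t,z_0)$ for any real $t$, with $|a_\alpha|$ in place of $a_\alpha$. That limit is thus at most $\mu_{2m}\nu^m$, as claimed after Proposition~\ref{prop:fixed}.

\section{Particular families: proofs}\label{sec:exproofs}

We use the choice~\eqref{eq:Na} throughout this section.

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
In case (1), \eqref{eq:cond} gives $\A(t)\ge(t(1)-\max_{g\ne1}t(g))\log\rd_L$. In case (2), each non-trivial inertia group is generated by a transposition, so $\A(t)=(t(1)-t(\tau))\log\rd_L$; moreover $t=t^\vee$. In both cases $\beta,H\asymp1$ and $P\asymp N\asymp\log d_L$ for large $d_L$. The result follows from~\eqref{eq:two} if $t=t^\vee$, and from~\eqref{eq:one} otherwise.
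\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cyclo}]
Here $H=1$ and $N=(q-2)\log q+q-1$, so that $q\log q\le N\ll q\log q$. All non-trivial characters have conductor $q$, whence
$$\A(\mathbf 1_D)=\Big(\mathbf 1_D(1)-\frac{|D|}{q-1}\Big)\log q,\qquad|\A(\mathbf 1_D)|+H\le2\log q.$$
Apply Theorem~\ref{thm:classical} with $k=2$. In case (1), $P\ge\frac12\log q$. In case (2), $P\ge\log2$, because complex conjugation is the class $-1$ and $\Lambda_{\mathbf 1_D}(2)=\mathbf 1_D(2)\log2$. Both claims now follow from~\eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kummer}]
The group $\Gal(L/\Q)$ is the affine group of $\mathbb F_p$, and it permutes the non-trivial characters of $G\simeq\Z/p\Z$ transitively. These characters therefore induce the same character of $\Gal(L/\Q)$, so they have the same $L$-function and the same value of $A$. If $\widehat t(\chi_0)=0$, it follows that $E_\eta(u;t)=t(1)E_\eta(u;\chi)$ and $\A(t)=t(1)\log A(\chi)$.

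For $t=\chi+\overline\chi-\chi^2-\overline\chi^2$ we get $E_\eta(u;t)=z_0=0$, while $\nu=4\sum_{\gamma_\chi}\widehat\eta(\gamma_\chi/2\pi)^2$ and $w_4=1/\nu$. Let $\phi=\eta*\omega$ be the probe from the proof of Theorem~\ref{thm:main}. Since $\widehat\omega(0)=0$, GRH and the Cauchy--Schwarz inequality give
$$\log A(\chi)+O_{p,\eta}(1)=W_\chi(\phi)=\sum_{\gamma_\chi}\widehat\eta\Big(\frac{\gamma_\chi}{2\pi}\Big)\widehat\omega\Big(\frac{\gamma_\chi}{2\pi}\Big)\ll_{p,\eta}\big(\nu\log A(\chi)\big)^{1/2}.$$
The primes above $a$ ramify in $L/K$, so $A(\chi)\ge a$. Hence $\nu\gg_{p,\eta}\log a$ for large $a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
Every $\eta\in\mathcal W$ is $O(\e^{-|v|/2})$ on $\R$, and $O(\e^{-(1/2+\delta)v})$ for $v\ge0$, for some $\delta>0$. Put $Z:=\exp((1+\frac1{2\delta})U)$. Let $d\equiv1\bmod4$ be squarefree with $d>1$, and let $\chi_d$ be the character of $\Q(\sqrt d)$. For $0\le u\le U$, Chebyshev's bound shows that the integers $n>Z$, the prime $2$ and the proper prime powers contribute $O(1)$ to $E_\eta(u;\chi_d)$. Thus
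$$E_\eta(u;\chi_d)=\sum_{2<p\le Z}b_p\Big(\frac dp\Big)+O(1),\qquad b_p:=\frac{\log p}{\sqrt p}\eta(\log p-u),$$
where $\sum b_p^2\ll U$ and $\sum|b_p|\ll Z$. We expand the $2m$-th power of the sum over $p$, and sum over all integers $1\le d\le X$. The products $n=p_1\cdots p_{2m}$ which are squares contribute $O(XU^m)$. For the others, $|\sum_{d\le X}(\frac dn)|\le n\le Z^{2m}$ by periodicity, so they contribute $O(Z^{4m})$. This is $O(X)$ if $c$ is small enough.

Integrating over $u$, we conclude that the sum of $I_{2m}(U;\chi_d,0)$ over the squarefree $d\equiv1\bmod4$ in $[X/2,X]$ is $O(XU^m)$. There are $\gg X$ such integers $d$, so one of them has the required property.
\end{proof}

\end{document}
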